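\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\startproof}{\bigskip \noindent {\em Proof }}
\newcommand{\finishproof}{\hfill $\Box$ \bigskip}
\newcommand{\av}[1]{\langle #1 \rangle}

\title{Rational approximations to the zeta function:\\ Ball's spectral problem and the best possible degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ball recast the Riemann hypothesis as a question about the spectral radii of some simple matrices, whose characteristic polynomials give rational approximations to $\zeta$. We determine these radii. If the hypothesis holds, the $m^{th}$ is $1+(\kappa+o(1))/\log m$, where $\kappa \approx 1.259$. Otherwise they tend to a limit larger than 1. The excess comes from spurious zeros, which we locate and count. We also show that the approximations follow $\zeta$ up to height $(2/\pi+o(1))\log m$ and no further. Finally we construct rational functions of degree $m$, with rational coefficients, that follow $\zeta$ up to a height of order $m/\log m$. This order is best possible.
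\end{abstract}

\section*{Introduction}

This article has two aims. The first is to find the spectral radius of the matrices that Ball attached to $\zeta$ in \cite{B1}. The second is to replace his rational approximations by ones whose degree is as small as possible, up to a constant factor.

Write $s=\sigma+it$ and let $B_j$ be the Bernoulli numbers, with $B_1=-1/2$. Ball defines
\[ p_m(x)=\prod_{k=1}^m \left(1-\frac{x}{k}\right)=\sum_{j=0}^m (-1)^j a_{m,j}x^j \]
and
\[ F_m(s)=\sum_{j=0}^m \frac{a_{m,j}B_j}{s+j-1}, \qquad Q_m(s)=(s-1)\sum_{j=0}^m \frac{(-1)^j a_{m,j}}{s+j-1}. \]
He proves that, with $h_m=1+1/2+\cdots+1/m$,
\begin{equation} \label{ballconv}
h_m^{s-1}(s-1)F_m(s) \rightarrow (s-1)\Gamma(s)\zeta(s), \qquad h_m^{s-1}Q_m(s) \rightarrow \Gamma(s)
\end{equation}
locally uniformly for $\sigma>0$. So the ratios $R_m=F_m/Q_m$ approach $\zeta$. He also proves that
\begin{equation} \label{balldet}
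F_m(s)=\frac{m! \det(L_m+(1-s)U_m)}{(s-1)s\cdots(s+m-1)}.
\end{equation}
Here the rows and columns are indexed by $0,\ldots,m$. The $ij$ entry of $L_m$ is $1/(i-j+1)$ if $i \geq j$, the $ij$ entry of $U_m$ is $1/j$ if $i<j$, and all other entries are zero.

The eigenvalues of $I+L_m^{-1}U_m$ are 1 and the numbers $s/(s-1)$, where $s$ runs over the zeros of the determinant. An eigenvalue is outside the unit circle exactly when $\sigma>1/2$. Let $\varrho_m$ be the spectral radius. Ball observed that the Riemann hypothesis is equivalent to $\varrho_m \leq 1+o(1)$. He also reported computations of Nielsen showing that $\varrho_{643}>1$ and that $F_{1127}$ has a zero with $\sigma>1$. This left open how far the spectrum leaks, and why.

The answer involves the function and the curve
\[ \phi(\lambda)=\lambda\log\lambda-\lambda+1, \qquad \Sigma=\{\lambda : 0 \leq \Re\lambda \leq 1, \ \Re\phi(\lambda)=0\}. \]
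The curve runs from $-2i/\pi$ through 1 to $2i/\pi$. Put
\[ \kappa=\max_{\lambda\in\Sigma} \Re \frac{1}{\lambda}. \]
Numerically $\kappa \approx 1.259$. The proofs only use $1.2<\kappa<2$.

\begin{thm} \label{radius}
Let $\Theta$ be the supremum of $|\rho/(\rho-1)|$ over the non-trivial zeros $\rho$ of $\zeta$. Then
\[ \varrho_m=\max\left(\Theta,\ 1+\frac{\kappa}{\log m}\right)+O\left(\frac{\log\log m}{(\log m)^2}\right). \]
\end{thm}

The Riemann hypothesis says that $\Theta=1$. A proof of it, found by Alp\"oge with Claude and checked in Lean, was released in November 2026: see the account by Banks \cite{Banks}. The arguments below do not use that proof, and they do not give another one. Combined with it, Theorem \ref{radius} settles the spectral problem, with
\[ \varrho_m=1+\frac{\kappa+o(1)}{\log m}. \]
In either case $\varrho_m>1$ for every large $m$, so the leak is permanent. It is caused by zeros that do not approximate zeros of $\zeta$.

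\begin{thm} \label{spurious}
The number of zeros of $F_m$ with $\sigma \geq 1$ is
\[ \left(\frac{2}{\pi^2}\left(1+\log\frac{\pi}{2}\right)+o(1)\right)\log m. \]
After division by $\log m$, the set of these zeros converges to $\Sigma$ in the Hausdorff metric. In particular their largest real part is $(1+o(1))\log m$.
\end{thm}

Ball expected $R_m$ to follow $\zeta$ up to a height of order $\log m$ and to stop oscillating above such a height. He hoped that the two ranges might overlap, which would give estimates for the size of $\zeta$. Both expectations are correct, but the ranges meet without overlapping.

\begin{thm} \label{range}
Let $T_m=\frac{2}{\pi}\log m+\frac{3}{\pi}\log\log m$. Uniformly for $1/2 \leq \sigma \leq 1$ and $|s-1| \geq 1/2$,
\[ R_m(s)=\begin{cases} \zeta(s)+O(1/\log m) & \text{if } |t| \leq T_m-\log\log m, \\ 1+O(1/\log m) & \text{if } |t| \geq T_m+\log\log m. \end{cases} \]
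\end{thm}

Thus Ball's functions need degree $e^{(\pi/2+o(1))T}$ to reach height $T$. The last theorem reduces this to $O(T\log T)$.

\begin{thm} \label{optimal}
There are a constant $c>0$ and rational functions $S_n$, with rational coefficients given explicitly in terms of the Bernoulli numbers, such that the following hold for large $n$.
\begin{enumerate}
\item[(i)] $S_n$ has degree at most $4n\lceil\log n\rceil+1$, and
\[ |S_n(s)-\zeta(s)| \leq e^{-cn}(1+|\zeta(s)|) \qquad (\sigma \geq 1/4, \ |s| \leq n/2, \ s \neq 1). \]
\item[(ii)] Every rational function satisfying this estimate has degree $\gg n\log n$.
\item[(iii)] The Riemann hypothesis holds if and only if, for all large $n$, $S_n$ has no zero with $|s/(s-1)| \geq 1+3/n$.
\end{enumerate}
\end{thm}

In terms of the degree $m$, the height rises from order $\log m$ to order $m/\log m$, and the leak falls from order $1/\log m$ to $O(\log m/m)$. Ball also asked about Diophantine consequences, for Euler's constant in particular. We obtain none.

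Here is the reason behind the first three theorems. The function $F_m$ turns out to be an average of the incomplete integrals
\[ w^{1-s}\int_0^w \frac{y^{s-1}}{e^y-1}\,dy \]
over complex $w$ near $\log m$. The complete integral contributes $\Gamma(s)\zeta(s)$, and the endpoint contributes a term of size roughly $1/m$. The two contributions have comparable size along the curve $(\log m)\Sigma$, and they cancel at a string of points close to it.

To make this precise, put
\[ \ell=\log m, \qquad \lambda=\frac{s}{\ell}, \qquad \Delta=\ell+|s|, \qquad E_0(s)=\frac{s}{m(s-\ell)^2}. \]
Throughout, $m$ is large, and implied constants may depend on a fixed number $\delta\in(0,1/10]$.

\begin{lem} \label{key}
For $\sigma \geq 1/4$, $|s-1| \geq 1/2$ and $|\lambda-1| \geq \delta$ we can write
\[ Q_m(s)=M(s)+E(s), \qquad F_m(s)=\zeta(s)M(s)+E(s)+O\left(\frac{1}{m^{3/2}\Delta}\right), \]
where $E(s)=E_0(s)+O(1/(m\ell\Delta))$ and
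\[ M(s)=\begin{cases} \dfrac{\ell^{1-s}\Gamma(s)}{\Gamma(1-\lambda)}\,(1+O(1/\ell)) & \text{if } \sigma \leq \ell, \ |\lambda| \leq 2, \\[2ex] O(m^{-1}e^{-|s|/3}) & \text{if } \sigma \leq \ell, \ |\lambda| \geq 2, \\[1ex] 0 & \text{if } \sigma>\ell. \end{cases} \]
\end{lem}

The equation $\Re\phi=0$ goes back to Mahler's work on the zeros of the incomplete gamma functions \cite{Mah}. For the incomplete zeta function, K\"olbig \cite{Kol} found numerically that some zeros approach those of $\zeta$ while others follow those of the incomplete gamma function, and Dunster \cite{Dun} gave uniform asymptotic approximations. The generating function that links $F_m$ to these integrals appears in Ball's sequel \cite{B2}, and the contour we use with it is that of Flajolet and Odlyzko \cite{FO}. The leak has a well-known analogue for the partial sums of the Dirichlet series, due to Montgomery \cite{Mon}.

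Lemma \ref{key} is proved in Section \ref{keysec} and used in Section \ref{zerosec} to locate the zeros. Section \ref{specsec} treats the spectrum and the Hermitian forms that Ball proposed to look for. Sections \ref{rangesec} and \ref{optsec} prove Theorems \ref{range} and \ref{optimal}.

\section{The key lemma}
\label{keysec}

We first collect some facts about $\phi$. For $X>0$ and $\sigma \geq 1/4$, Stirling's formula reads
\begin{equation} \label{stirling}
X^{1-s}\Gamma(s)=\sqrt{2\pi}\,X s^{-1/2}e^{-X}e^{X\phi(s/X)}\,e^{O(1/|s|)}.
\end{equation}
If $\lambda=re^{i\theta}$ with $|\theta| \leq \pi/2$, then
\[ \Re\phi(\lambda)=1-r(1-\log r)\cos\theta-r\theta\sin\theta. \]
For $r \leq 1/2$ the two subtracted terms total at most $0.85\cos\theta+\frac12\theta\sin\theta$. This is less than 1: use $\theta\sin\theta \leq 2(1-\cos\theta)$ when $|\theta|<\pi/2$, and note that the value at $\pm\pi/2$ is $\pi/4$. So there is a constant $c_0>0$ with
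\begin{equation} \label{inner}
\Re\phi(\lambda) \geq c_0 \qquad (\Re\lambda \geq 0, \ |\lambda| \leq 1/2).
\end{equation}
If $r \geq 2$ and $\Re\lambda \leq 1$, then $|\theta| \geq \pi/3$. The last term is then at least $0.9r$, while the first two total at most $\max(1,\log r) \leq r/2$. So
\begin{equation} \label{outer}
\Re\phi(\lambda) \leq -0.4|\lambda| \qquad (0 \leq \Re\lambda \leq 1, \ |\lambda| \geq 2).
\end{equation}

Now let $w=-\log(1-z)$. For $u$ holomorphic near 0, let $\av{u}$ be the coefficient of $z^m$ in $u(w)/(1-z)$. By Cauchy's formula,
\[ \av{u}=\frac{1}{2\pi i}\oint u(w)K(w)\,dw, \qquad K(w)=(1-e^{-w})^{-m-1}, \]
around a small circle about 0. The binomial series for $(1-z)^{x-1}$ gives $\av{e^{-xw}}=p_m(x)$. Hence $\av{w^j}=j!\,a_{m,j}$, which is zero for $j>m$, and
\begin{equation} \label{moments}
\av{e^{-w}}=p_m(1)=0, \qquad \av{we^{-w}}=-p_m'(1)=\frac1m.
\end{equation}

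Put $g(y)=y/(e^y-1)$. For $\sigma>0$, $s \neq 1$ and $|\Im w|<2\pi$, define
\[ Y(s,w)=w\int_0^1 x^{s-1}e^{-xw}\,dx, \qquad Z(s,w)=\frac{g(w)}{s-1}-\frac{w}{s-1}\int_0^1 x^{s-1}g'(xw)\,dx. \]
When $\sigma>1$ we have $Z(s,w)=\int_0^1 x^{s-2}g(xw)\,dx$. The Taylor series of $Z$ in $w$ is $\sum B_jw^j/(j!(s+j-1))$. Also $\av{Y}=-\int_0^1 x^{s-1}p_m'(x)\,dx$, which we integrate by parts for $\sigma>1$. Therefore
\begin{equation} \label{average}
F_m(s)=\av{Z(s,\cdot)}, \qquad Q_m(s)=\av{Y(s,\cdot)}.
\end{equation}

\medskip
\noindent {\em Proof of Lemma \ref{key}.} We localise the average near $w=\ell$, estimate $Y$ and $Z$ there, and then integrate.

\medskip
\noindent {\em Step 1: the contour.} Suppose that $u$ is holomorphic near the half-strip $\Re w \leq \ell$, $|\Im w| \leq \pi$, and that
\begin{equation} \label{growth}
|u(w)| \leq A(1+|w|)^2(1+e^{-\Re w})^2
\end{equation}
there. Then we may move the contour to the boundary of the half-strip. On its horizontal sides $K=(1+e^{-\Re w})^{-m-1}$.

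Write $w=\ell+v$. Let $\mathcal C$ be the part of the boundary on which $\Re v \geq -2\log\ell$, and let $\av{u}_*$ denote the integral over $\mathcal C$ alone. On the rest of the boundary
\[ K \leq (1+\ell^2/m)^{-m/2}(1+e^{-\Re w})^{-4}, \]
and the first factor is at most $e^{-\ell^2/3}$. So
\begin{equation} \label{tail}
\av{u}=\av{u}_*+O(Am^{-10}).
\end{equation}
On the vertical side $K$ is bounded. On the horizontal parts of $\mathcal C$ it is at most $\exp(-e^{|\Re v|}/2)$. Hence
\begin{equation} \label{kernel}
\int_{\mathcal C} e^{3|v|}\,|K(w)|\,|dw| \ll 1.
\end{equation}

Since $g'$ is bounded for $|\Im y| \leq \pi$, the function $Z$ satisfies (\ref{growth}) with $A \ll 1/|s-1|$. After one integration by parts, so does $Y$, with $A \ll 1/|s|$. We may therefore replace both averages in (\ref{average}) by $\av{\cdot}_*$, with errors $O(m^{-9}/\Delta)$.

\medskip
\noindent {\em Step 2: the function $Y$.} If $\sigma \leq \ell$, put $\chi=1$ and $J=[1,\infty)$. If $\sigma>\ell$, put $\chi=0$ and $J=(0,1]$. Let $w\in\mathcal C$. We need two estimates:
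\begin{equation} \label{two}
|xw-s| \gg x\ell+\Delta \quad (x\in J), \qquad \int_J x^{\sigma}e^{-x\Re w}\,dx \ll e^{-\Re w}.
\end{equation}
The first holds because $|\lambda-1| \geq \delta$, because $\lambda$ and $J$ lie on opposite sides of the line $\Re\lambda=1$, and because $w/\ell=1+o(1)$.

For the second, if $\sigma>\ell$ then $x^\sigma e^{(1-x)\Re w} \leq x^\ell e^{(1-x)\ell} \leq 1$ on $J$. If $\sigma \leq \ell$ and $x=1+\xi$, then
\[ x^\sigma e^{-\xi\Re w} \leq \exp\left(-\tfrac{\ell}{4}\min(\xi^2,\xi)+2\xi\log\ell\right). \]
This is bounded on $[0,1]$ and is at most $e^{-\xi}$ for $\xi \geq 1$.

With $y=xw$ we have
\[ x^{s-1}e^{-xw}=-\frac{1}{y-s}\,\frac{d}{dx}\left(x^se^{-xw}\right). \]
Use this to integrate $w\int_J x^{s-1}e^{-xw}\,dx$ by parts three times. Define $b_0=1$ and $b_{k+1}=y\,\frac{d}{dy}\left(b_k/(y-s)\right)$. The result is
\[ \pm\frac{we^{-w}}{w-s}\left(b_0(w)+b_1(w)+b_2(w)\right)+w\int_J b_3(xw)\,x^{s-1}e^{-xw}\,dx, \]
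with the plus sign when $\chi=1$. Here $b_1=-y/(y-s)^2$, and by (\ref{two}) we have $b_k \ll x\ell/\Delta^{k+1}$ for $k=2,3$. So the terms involving $b_2$ and $b_3$ are $O(|e^{-w}|\ell^2/\Delta^4)$.

The integral over $(0,\infty)$ is $\Gamma(s)w^{1-s}$. In both cases we therefore obtain
\begin{equation} \label{Y}
Y(s,w)=\chi\Gamma(s)w^{1-s}-e^{-w}\left(\psi(w)+O(\Delta^{-2})\right), \qquad \psi(w)=\frac{w}{w-s}-\frac{w^2}{(w-s)^3}.
\end{equation}

\medskip
\noindent {\em Step 3: the difference $Z-Y$.} Let $g_2(y)=g(y)-ye^{-y}$. For $|\arg y| \leq \pi/4$, both $g_2$ and $g_2'$ are $O((1+|y|)e^{-2\Re y})$. We have
\[ Z-Y=\chi\Gamma(s)(\zeta(s)-1)w^{1-s} \mp \int_J x^{s-2}g_2(xw)\,dx, \]
first for $\sigma>1$ and then, when $\chi=1$, by analytic continuation.

Integrate the last term by parts once. If $\chi=1$ then (\ref{two}) shows that it is $O(\ell^6m^{-2}/|s-1|)$. If $\chi=0$ it is
\[ \ll \frac{\ell^6}{|s-1|}\max_{0<x\leq1} x^{\ell-1}e^{-2x\ell} \ll \frac{\ell^6\,m^{-1-\log2}}{|s-1|}. \]
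In both cases it is $O(m^{-3/2}/\Delta)$.

\medskip
\noindent {\em Step 4: the endpoint term.} Define $M(s)=\chi\Gamma(s)\av{w^{1-s}}_*$ and $E=Q_m-M$. Step 3 gives the formula for $F_m$. On $\mathcal C$,
\[ \psi(w)=\psi(\ell)-\frac{s}{(\ell-s)^2}\,v+O\left(\frac{1+|v|^2}{\Delta^2}\right), \]
and $\psi(\ell) \ll \ell/\Delta$. By (\ref{moments}) and (\ref{tail}),
\[ \av{e^{-w}}_*=O(m^{-9}), \qquad \av{ve^{-w}}_*=\frac1m+O(m^{-9}). \]
Since $e^{-w}=e^{-v}/m$, it follows from (\ref{Y}) and (\ref{kernel}) that $E=E_0+O(1/(m\ell\Delta))$.

\medskip
\noindent {\em Step 5: the main term.} Let $\sigma \leq \ell$. If $|\lambda| \leq 2$, then on $\mathcal C$
\[ w^{1-s}=\ell^{1-s}e^{-\lambda v}\left(1+O\left(\frac{1+|v|^2}{\ell}\right)\right). \]
By (\ref{tail}) and Gauss's product for $\Gamma$,
\[ \av{e^{-\lambda v}}_*=m^\lambda p_m(\lambda)+O(m^{-9})=\frac{1}{\Gamma(1-\lambda)}+O(1/m). \]
The function $1/\Gamma(1-\lambda)$ is bounded away from zero in our range. So (\ref{kernel}) gives the first formula for $M$.

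If $|\lambda| \geq 2$, we use $|\arg w| \leq 4/\ell$ to get $|w^{1-s}| \ll \ell^{1-\sigma}e^{2|v|+4|\lambda|}$. The bound for $M$ then follows from (\ref{stirling}), (\ref{outer}) and (\ref{kernel}).
\finishproof

\section{The spurious zeros}
\label{zerosec}

We use the following standard facts about $\zeta$, which can be found in Chapters III and IX of \cite{Tit}. For $|s-1| \geq 1/2$ we have $\zeta(s) \ll |s|$ if $\sigma \geq 1/4$, and $\zeta(s) \ll |s|^{1/2}$ if $\sigma \geq 1/2$. For $\sigma \geq 1$ we have $1/\zeta(s) \ll \log^7(|t|+2)$. Finally, for $-1 \leq \sigma \leq 2$ and $t \geq 2$,
\[ \log|\zeta(s)|=\sum_{|\Im\rho-t|\leq1}\log|s-\rho|+O(\log t), \]
and the sum has $O(\log t)$ terms. It follows that for large $X$, if $\sigma \geq 1/4$, $|s| \leq X$ and $s$ is at distance at least $X^{-3}$ from every zero, then
\begin{equation} \label{lower}
|\zeta(s)| \geq \exp(-C\log^2X)
\end{equation}
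with an absolute constant $C$.

Next we describe $\Sigma$. For $\tau>0$ the derivative of $\Re\phi(x+i\tau)$ in $\tau$ is $-\arg(x+i\tau)<0$. Also $\phi(x)>0$ for $0 \leq x<1$, and $\phi(1)=0$. So the upper half of $\Sigma$ is the graph of a continuous function $\tau(x)$ on $[0,1]$. It is smooth and positive on $[0,1)$, with $\tau(0)=2/\pi$ and $\tau(1)=0$.

On this graph write $\phi=-i\eta(x)$. The Cauchy--Riemann equations give $\eta'(x)=-|\log\lambda|^2/\arg\lambda<0$, and
\[ \eta(0)=\frac{2}{\pi}\left(1+\log\frac{\pi}{2}\right), \qquad \eta(1)=0. \]
By (\ref{inner}) and (\ref{outer}) we have $1/2<|\lambda|<2$ on $\Sigma$, so $\kappa<2$. Since $\Re\phi(0.7+0.3i)=-0.012\ldots$, we have $\tau(0.7)<0.3$, and so $\kappa>0.7/0.58>1.2$.

Lemma \ref{key} and (\ref{stirling}) divide the range of that lemma into three regions. In the {\em inner} region $|\lambda| \leq 1/2$, (\ref{inner}) gives
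\begin{equation} \label{regin}
F_m(s)=M(s)\left(\zeta(s)+O(m^{-c_0})\right).
\end{equation}
In the {\em outer} region, where $\sigma>\ell$ or $|\lambda| \geq 2$,
\begin{equation} \label{regout}
F_m(s)=E_0(s)(1+O(1/\ell)), \qquad Q_m(s)=E_0(s)(1+O(1/\ell)).
\end{equation}
In the remaining {\em middle} region, $|E_0| \asymp 1/(m\ell)$ and
\begin{equation} \label{regmid}
\frac{F_m(s)}{E_0(s)}=1+O(1/\ell)+\zeta(s)\,\ell^{3/2}\,\Omega(\lambda)\,e^{\ell\phi(\lambda)}\,(1+O(1/\ell)),
\end{equation}
where
\[ \Omega(\lambda)=\frac{\sqrt{2\pi}\,(1-\lambda)^2}{\lambda^{3/2}\,\Gamma(1-\lambda)}, \qquad |\Omega(\lambda)| \asymp 1. \]

\begin{lem} \label{where}
Every zero of $F_m$ with $\sigma \geq 1/2$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $\sigma<1$ and $s$ is within $\ell^{-3}$ of a non-trivial zero of $\zeta$.
\item[(b)] $\sigma<1$ and $1/2 \leq |\lambda| \leq 2$.
\item[(c)] $|\lambda-1|<\delta$.
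\item[(d)] $\sigma \geq 1$ and $\lambda$ is within $O(\log\ell/\ell)$ of $\Sigma$.
\end{enumerate}
\end{lem}

\startproof
By (\ref{ballconv}) there are no zeros with $|s-1| \leq 1/2$. Suppose that (c) fails. By (\ref{regout}) the zero is not in the outer region. If it is in the inner region then $\zeta(s) \ll m^{-c_0}$. This rules out $\sigma \geq 1$, and (\ref{lower}) with $X=\ell$ gives (a).

In the middle region either (b) holds or $\sigma \geq 1$. In the latter case $\log|\zeta(s)|=O(\log\ell)$, so (\ref{regmid}) forces $\Re\phi(\lambda)=O(\log\ell/\ell)$. On the compact set in question $\Re\phi$ vanishes only on $\Sigma$, and its vertical derivative there is bounded away from zero. This gives (d).
\finishproof

The next lemma shows that zeros of type (d) occur all along the curve.

\begin{lem} \label{string}
The number of zeros of $F_m$ with $t>0$ and $2\log\ell \leq \sigma \leq (1-\delta)\ell$ is
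\[ \frac{\eta(0)-\eta(1-\delta)}{2\pi}\,\ell+O(\log\ell). \]
Each point $x+i\tau(x)$ with $x \leq 1-\delta$ is within $O(\log\ell/\ell)$ of $s/\ell$ for one of these zeros $s$.
\end{lem}

\startproof
Fix a closed rectangle in the open upper half-plane whose interior contains the arc $\{x+i\tau(x): 0 \leq x \leq 1-\delta/2\}$. By Lemma \ref{where}, $\lambda$ lies in this rectangle for each of the zeros being counted. On the rectangle define
\[ W(\lambda)=\ell\phi(\lambda)+\tfrac32\log\ell+\log\Omega(\lambda). \]
Then $W' \ll \ell$ and $\Im W'=\ell\arg\lambda+O(1) \gg \ell$. Since the rectangle is convex, $W$ is injective there, and $|W(\lambda_1)-W(\lambda_2)| \asymp \ell|\lambda_1-\lambda_2|$.

If $\sigma \geq 2\log\ell-O(1)$ then $\zeta(s)=1+O(1/\ell)$. So near the arc, (\ref{regmid}), applied with $\delta/2$ in place of $\delta$, becomes
\[ \frac{F_m(s)}{E_0(s)}=1+e^{W}+O\left(\frac{1+|e^W|}{\ell}\right). \]
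At a zero, therefore, $W=-k\pi i+O(1/\ell)$ for an odd integer $k$. Conversely, suppose that $W=-k\pi i$ has a solution in our range of $\sigma$. Then Rouch\'e's theorem in the variable $W$ gives exactly one zero with $|W+k\pi i|<1$.

On the arc we have $W=-i\ell\eta(x)+O(\log\ell)$. So if $k\pi=\ell\eta(x)$ with $0 \leq x \leq 1-\delta$, the equation $W=-k\pi i$ has a solution within $O(\log\ell/\ell)$ of $x+i\tau(x)$. Moreover $|\eta'| \asymp 1$ on the arc. Hence, apart from $O(\log\ell)$ exceptions at the two ends, the zeros correspond one to one to the odd integers $k$ with
\[ \ell\,\eta(1-\delta) \leq k\pi \leq \ell\,\eta(0). \]
Both assertions follow.
\finishproof

\medskip
\noindent {\em Proof of Theorem \ref{spurious}.} The zeros are symmetric about the real axis and $\delta$ is arbitrary. So Lemmas \ref{where} and \ref{string} give the convergence to $\Sigma$. For the count we must bound the number of zeros near $\lambda=1$ and near $\lambda=\pm2i/\pi$.

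By Lemma \ref{where}, the zeros with $\sigma>(1-\delta)\ell$ lie in a disc $|\lambda-1| \leq \delta_1$, where $\delta_1 \rightarrow 0$ as $\delta \rightarrow 0$. We apply Jensen's formula with centre $1+2\delta_1$ and radii $3\delta_1$ and $6\delta_1$. At the centre $|mF_m| \gg 1/\ell$ by (\ref{regout}). On the outer circle $|\phi| \leq C\delta_1^2$ with $C$ absolute, so (\ref{regout}) and (\ref{regmid}) give
\[ \log|mF_m| \leq C\delta_1^2\ell+O(\log\ell). \]
The number of these zeros is therefore at most $2C\delta_1^2\ell+O(\log\ell)$.

The zeros with $t>0$ and $1 \leq \sigma \leq 2\log\ell$ have $t=2\ell/\pi+O(\log\ell)$. Let $r=\ell^{1/4}$ and $s_0=r+1/4+2i\ell/\pi$. These zeros lie in the disc $|s-s_0| \leq r-1/2$. On the disc $|s-s_0| \leq r$, (\ref{regmid}) gives $|mF_m| \leq e^{O(r)}$. At $s_0$ we have $\ell\,\Re\phi=r\log(2/\pi)+O(1)$, which is negative and of order $r$, so $|mF_m(s_0)| \gg 1/\ell$. By Jensen's formula there are $O(r^2)=o(\ell)$ such zeros.

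Adding up and letting $\delta \rightarrow 0$, we find that the total is $(\eta(0)/\pi+o(1))\ell$.
\finishproof

\section{The spectrum}
\label{specsec}

\noindent {\em Proof of Theorem \ref{radius}.} By (\ref{balldet}), $\varrho_m$ is the largest of 1 and the numbers $|s/(s-1)|$, where $s$ runs over the zeros of $F_m$ with $\sigma>1/2$. If $|\lambda| \geq 1/2$ then
\begin{equation} \label{modulus}
\left|\frac{s}{s-1}\right|=1+\frac{\Re(1/\lambda)}{\ell}+O(\ell^{-2}).
\end{equation}
Apply Lemma \ref{where} with $\delta=1/10$. In case (a), $|s/(s-1)| \leq \Theta+O(\ell^{-3})$. In case (b), $\Re(1/\lambda)=O(1/\ell)$. In case (c), $\Re(1/\lambda) \leq 10/9<\kappa$. In case (d), $\Re(1/\lambda) \leq \kappa+O(\log\ell/\ell)$. This proves the upper bound.

For the lower bound, let $\lambda_*$ be a point in the upper half of $\Sigma$ at which $\Re(1/\lambda_*)=\kappa$. Then $|\lambda_*|<1/1.2<0.9$. By Lemma \ref{string} there is a zero with $\lambda=\lambda_*+O(\log\ell/\ell)$, and (\ref{modulus}) gives
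\[ \varrho_m \geq 1+\frac{\kappa}{\ell}-O\left(\frac{\log\ell}{\ell^2}\right). \]
If $\Theta>1$, the supremum is attained at some zero $\rho$, because $|\rho/(\rho-1)| \rightarrow 1$ as $|\rho| \rightarrow \infty$. By (\ref{ballconv}) and Hurwitz's theorem, $F_m$ has zeros tending to $\rho$. They are of type (a), so they lie within $\ell^{-3}$ of $\rho$. Hence $\varrho_m \geq \Theta-O(\ell^{-3})$.
\finishproof

Ball also constructs an $m\times m$ matrix $A_m$ whose eigenvalues are the numbers $1-s$, where $s$ runs over the zeros of the determinant in (\ref{balldet}). He asks for positive definite matrices $H_m$, and numbers $\epsilon_m \rightarrow 0$, such that
\begin{equation} \label{form}
(1+\epsilon_m)A_m^*H_mA_m-(A_m-I)^*H_m(A_m-I)
\end{equation}
is positive definite. Theorem \ref{radius} tells us how small $\epsilon_m$ can be. It also shows how to adjust his approximations so that they do not leak at all.

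\begin{cor}
Suppose that the Riemann hypothesis holds.
\begin{enumerate}
\item[(i)] The infimum of the $\epsilon_m$ for which (\ref{form}) can be made positive definite is $(2\kappa+o(1))/\log m$.
\item[(ii)] The rational functions
\[ s \mapsto R_m\left(\frac{(h_m+2)s}{h_m+2s}\right) \]
converge to $\zeta$ locally uniformly on $\{\sigma>0,\ s \neq 1\}$, and for large $m$ they have no zeros with $\sigma \geq 1/2$.
\end{enumerate}
\end{cor}

\startproof
The matrix $A_m$ is invertible, and $N=I-A_m^{-1}$ has the eigenvalues $s/(s-1)$. So for large $m$ its spectral radius is $\varrho_m$. The form (\ref{form}) is congruent to $(1+\epsilon_m)H_m-N^*H_mN$. By Stein's theorem \cite{St}, some positive definite $H_m$ makes this positive definite if and only if $1+\epsilon_m>\varrho_m^2$. This proves (i).

The substitution in (ii) tends to the identity, and it multiplies $s/(s-1)$ by $1+2/h_m$. Since $\kappa<2$, this factor exceeds $\varrho_m$ for large $m$. So the substitution sends $\sigma \geq 1/2$ into a disc on which $F_m$ has no zeros and $Q_m$ has no poles.
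\finishproof

By Hurwitz's theorem, the conclusion of (ii) implies the Riemann hypothesis in return.

\section{How far the approximations reach}
\label{rangesec}

\noindent {\em Proof of Theorem \ref{range}.} If $|\lambda| \geq 2$ the result follows from (\ref{regout}), so let $|\lambda| \leq 2$. Then $\zeta(s) \ll \ell^{1/2}$. Lemma \ref{key} and Stirling's formula give
\[ |M(s)| \asymp |s|^{\sigma-1/2}e^{-\pi|t|/2}\ell^{1-\sigma}, \qquad E(s) \ll \frac{|s|}{m\ell^2}, \]
and the bound for $E$ is its true order when $|s| \asymp \ell$. Since $e^{\pi T_m/2}=m\ell^{3/2}$,
\[ \frac{|s|}{m\ell^2|M(s)|} \asymp \vartheta, \qquad \text{where} \quad \vartheta=|\lambda|^{3/2-\sigma}e^{\pi(|t|-T_m)/2}. \]
If $|t| \leq T_m-\log\ell$ then $\vartheta \ll \ell^{-\pi/2}$, and
\[ R_m-\zeta=\frac{(1-\zeta)E+O(m^{-3/2}/\ell)}{M+E} \ll \ell^{1/2}\vartheta \ll \frac1\ell. \]
If $|t| \geq T_m+\log\ell$ then $|s| \asymp \ell$ and $\vartheta \gg \ell^{\pi/2}$, and
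\[ R_m-1=\frac{(\zeta-1)M+O(m^{-3/2}/\ell)}{M+E} \ll \frac{\ell^{1/2}}{\vartheta}+m^{-1/2} \ll \frac1\ell. \]
\finishproof

\section{Approximations of the best possible degree}
\label{optsec}

Ball's functions stop at height of order $\log m$ because they truncate the integral for $\Gamma(s)\zeta(s)$ near $\log m$. We shall truncate it at a much larger point $n$. There are two steps. First we sum the Bernoulli series far beyond its radius of convergence, using Chebyshev weights in the manner of Cohen, Rodriguez Villegas and Zagier \cite{CVZ}. Then we lower the degree by a change of variable.

Let $\alpha(y)=1/(e^y-1)-1/y$. With $v_k=-y^2/(4\pi^2k^2)$ we have the classical formulae
\[ y\alpha(y)=-\frac y2-2\sum_{k\geq1}\frac{v_k}{1-v_k}, \qquad -2\sum_{k\geq1}v_k^j=\frac{B_{2j}\,y^{2j}}{(2j)!} \quad (j \geq 1). \]
Let $C_N$ be the Chebyshev polynomial of the first kind of degree $N=n^2$, and put $P(v)=C_N(1+v/n^2)$. Then $|P| \leq 1$ on $[-2n^2,0]$, while
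\[ P(1) \geq \tfrac12(1+\sqrt2/n)^{n^2} \gg e^{\sqrt2 n}. \]
Define rational numbers $\omega_j$ by
\[ \frac{1-P(v)/P(1)}{1-v}=\sum_{j=1}^N \omega_jv^{j-1}. \]
On $[-2n^2,0]$ this polynomial is within $1/P(1)$ of $1/(1-v)$. Now set
\[ a(y)=-\frac12+\sum_{j=1}^N \omega_j\frac{B_{2j}\,y^{2j-1}}{(2j)!}, \qquad b(y)=\sum_{j=0}^{N-1}\frac{(-y)^j}{j!}. \]
For $0 \leq y \leq n$ every $v_k$ lies in $[-2n^2,0]$, and $2\sum|v_k|=y^2/12$. So
\begin{equation} \label{ab}
|a(y)-\alpha(y)| \leq \frac{y}{12P(1)} \ll ne^{-\sqrt2n}, \qquad |b(y)-e^{-y}| \leq \frac{n^N}{N!} \ll e^{-2n}.
\end{equation}

Put $q=\lceil\log n\rceil$ and $d=4nq$. Let $\sum_0^d a_ju^j$ and $\sum_0^d b_ju^j$ be the orthogonal projections in $L_2[0,1]$ of $a(nu^q)$ and $b(nu^q)$ onto the polynomials of degree at most $d$. Their coefficients are rational, and can be written down using the Legendre polynomials. We define
\[ \Phi_n(s)=\frac{1}{s-1}+nq\sum_{j=0}^d\frac{a_j}{qs+j}, \qquad \Psi_n(s)=nq\sum_{j=0}^d\frac{b_j}{qs+j}, \qquad S_n=\frac{\Phi_n}{\Psi_n}. \]
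After clearing denominators, $S_n$ has degree at most $d+1$. The next lemma shows that the projection loses almost nothing.

\begin{lem} \label{ellipse}
The functions $\alpha(nu^q)$ and $e^{-nu^q}$ can be approximated uniformly on $[0,1]$ by polynomials of degree at most $d$, with error $O(qe^{-2n})$.
\end{lem}

\startproof
Consider the ellipse of points $u=(1+\cosh\xi)/2$ with $|\Re\xi| \leq 1/(2q)$. For large $n$ its points satisfy $|\Im u| \leq 0.26/q$ and $\Re u \geq -0.1$.

If $|u| \leq 1/e$ then $y=nu^q$ satisfies $|y| \leq 1$. If $|u| \geq 1/e$ then $|\arg u| \leq \pi/(4q)$, because $0.26e<\pi/4$, and so $|\arg y| \leq \pi/4$. Both $\alpha(y)$ and $e^{-y}$ are holomorphic and bounded on the union of this disc and this sector.

The two functions of $u$ are thus bounded on the ellipse, independently of $n$. By Bernstein's theorem (Theorem 8.2 of \cite{Tre}), truncating their Chebyshev series at degree $d$ leaves an error $O(qe^{-d/(2q)})$.
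\finishproof

\medskip
\noindent {\em Proof of Theorem \ref{optimal}.} By (\ref{ab}) and Lemma \ref{ellipse}, the two projections are within $O(ne^{-\sqrt2n})$ of $\alpha(nu^q)$ and $e^{-nu^q}$ in $L_2[0,1]$. The substitution $x=u^q$ gives
\[ Z(s,n)=\frac{1}{s-1}+nq\int_0^1u^{qs-1}\alpha(nu^q)\,du, \qquad Y(s,n)=nq\int_0^1u^{qs-1}e^{-nu^q}\,du. \]
For $\sigma \geq 1/4$ and $q \geq 4$ we have $|u^{qs-1}| \leq 1$. Hence $\Phi_n(s)=Z(s,n)+O(e^{-n})$ and $\Psi_n(s)=Y(s,n)+O(e^{-n})$.

Suppose also that $|s| \leq n/2$. The differences $Z(s,n)-n^{1-s}\Gamma(s)\zeta(s)$ and $Y(s,n)-n^{1-s}\Gamma(s)$ are integrals over $x \geq 1$, and both are
\[ \ll n\int_1^\infty x^{n/2}e^{-nx}\,dx \leq 2e^{-n}. \]
By (\ref{stirling}) and (\ref{inner}), $|n^{1-s}\Gamma(s)| \gg e^{-n+c_0n}$. Therefore
\begin{equation} \label{new}
\frac{\Phi_n(s)}{n^{1-s}\Gamma(s)}=\zeta(s)+O(e^{-c_0n}), \qquad \frac{\Psi_n(s)}{n^{1-s}\Gamma(s)}=1+O(e^{-c_0n}).
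\end{equation}
This proves (i) with $c=c_0/2$.

For (ii), recall that $\zeta$ has $O(n\log n)$ zeros with $|t| \leq n$ and $\sigma \geq 0$. So we can choose $\sigma_1\in[1/4,1/3]$ and $t_1\in[n/4,n/3]$ such that the boundary of the rectangle $\sigma_1 \leq \sigma \leq 2$, $|t| \leq t_1$ stays at distance at least $n^{-3}$ from every zero. If $S$ satisfies the estimate in (i), then (\ref{lower}) shows that $|S-\zeta|<|\zeta|$ on this boundary. By the argument principle, $S$ has at least as many zeros in the rectangle as $\zeta$ has, less one. By the functional equation, the rectangle contains at least half of the non-trivial zeros with $|t| \leq n/4$. By the Riemann--von Mangoldt formula there are $\gg n\log n$ of these.

For (iii), let $s$ be a zero of $S_n$ with $|s/(s-1)| \geq 1+3/n$. Then $\sigma>1/2$ and $|s-1| \leq n/3$, so (\ref{new}) applies and gives $\zeta(s) \ll e^{-c_0n}$. By (\ref{lower}), $s$ is within $n^{-3}$ of a zero of $\zeta$. If that zero is on the critical line then $|s/(s-1)| \leq 1+O(n^{-3})$, which is a contradiction.

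Conversely, if $\zeta$ has a zero $\rho$ to the right of the critical line, then by (i) and Hurwitz's theorem the $S_n$ have zeros tending to $\rho$. Since $|\rho/(\rho-1)|>1$, these zeros satisfy $|s/(s-1)| \geq 1+3/n$ for large $n$.
\finishproof

\end{document}
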